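\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[top=1.4in, bottom=1.3in, left=1.2in, right=1.2in]{geometry}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\allowdisplaybreaks

\begin{document}

\title[Self-Fibonacci Divisors and Large Common Divisors]{Self-Fibonacci Divisors and Large Values of $\gcd(n,F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B39, 11N25}

\begin{abstract}
Let $A(x)$ count the integers $n\le x$ that divide the Fibonacci number $F_n$. We show that, for large $x$,
\[ A(x)\le x^{1-(\log\log\log x+\log\log\log\log x)/(2\log\log x)}. \]
The same saving, with $y$ in place of $x$, holds for the proportion of $n\le x$ with $\gcd(n,F_n)\ge y$, uniformly in $x$. For the values $F_n(a)$ of the Fibonacci polynomials we remove the factor $2$, and so reach the conjectured exponent, for all $a\le x$ with at most $\exp((\log\log x)^4)$ exceptions.
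\end{abstract}

\maketitle

\section{Introduction}

Following Luca and Tron \cite{LT}, call a positive integer $n$ a \emph{self-Fibonacci divisor} if it divides $F_n$, and let $A(x)$ be the number of such $n\le x$. Write $\log_k$ for the $k$-th iterate of the logarithm, and put $L(x):=x^{\log_3x/\log_2x}$. The early estimates of Alba Gonz\'alez--Luca--Pomerance--Shparlinski \cite{ALPS} have been improved by Luca--Tron from above and by Jha--Nath--Tron from below.

\begin{proposition}[\cite{LT}, \cite{JNT}]\label{old}
As $x\to\infty$,
\[ x^{0.715}\ll A(x)\le x/L(x)^{1/2+o(1)}. \]
\end{proposition}

Sanna \cite{Sa} extended the upper bound to Lucas sequences, and it is proved again in \cite{JNT}. We sharpen it in three ways. Set
\[ E(x):=\exp\left(\frac{\log x}{\log_2x}\left(\log_3x+\log_4x+\frac{\log_4x-1}{\log_3x}-\left(\frac{\log_4x}{\log_3x}\right)^2\right)\right). \]
First, the $o(1)$ can be replaced by an explicit positive quantity.

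\begin{theorem}\label{main}
For all large $x$, we have $A(x)\le x/E(x)^{1/2}$.
\end{theorem}

Secondly, the divisibility of $F_n$ by $n$ can be relaxed to a common factor of any large size, and the sequence can be allowed to vary. For an integer $a\ge1$, define
\[ F_0(a):=0,\qquad F_1(a):=1,\qquad F_{n+2}(a):=aF_{n+1}(a)+F_n(a), \]
so that $F_n=F_n(1)$. Put $g_a(n):=\gcd(n,F_n(a))$ and
\[ A_a(x):=\#\{n\le x:g_a(n)=n\},\qquad G_a(x,y):=\#\{n\le x:g_a(n)\ge y\}. \]
For fixed $a$, the work of Mastrostefano \cite{Ma} gives
\[ G_a(x,y)\le x\exp\left(-c\sqrt{\log y\log_2y}\right) \]
for some $c>0$ and all large $y$. The bound $G_a(x,y)\le x^2/(yL(x)^{1/2+o(1)})$ of \cite{JNT} is nontrivial only when $y=x^{1-o(1)}$. The next result, which contains Theorem \ref{main}, improves on both.

\begin{theorem}\label{range}
There is an absolute constant $y_0$ such that, whenever $y\ge y_0$, $1\le a\le y$ and $x\ge1$,
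\[ A_a(y)\le \frac{y}{E(y)^{1/2}}\qquad\text{and}\qquad G_a(x,y)\le\frac{x}{E(y)^{1/2}}. \]
\end{theorem}

Thirdly, the exponent can be doubled for all but very few $a$.

\begin{theorem}\label{one}
For every large $y$, all the integers $1\le a\le y$, with at most $\exp((\log_2y)^4)$ exceptions, satisfy
\[ A_a(y)\le \frac{y}{E(y)}\qquad\text{and}\qquad G_a(x,y)\le\frac{x}{E(y)}\quad\text{for all }x\ge1. \]
\end{theorem}

The proofs are elementary and unconditional. They rest on a weighted inequality, Theorem \ref{weight}, which takes the place of the classification in \cite{LT}.

We need a few classical properties of Lucas sequences (see, for instance, \cite[\S2]{JNT}). The letter $p$ always denotes a prime, $v_p$ is the $p$-adic valuation, $\omega(n)$ is the number of distinct prime factors of $n$, and $P(n)$ is the largest of them, with $P(1)=1$.

\begin{lemma}\label{facts}
Let $z_a(m)$ be the least $n\ge1$ with $m\mid F_n(a)$, which exists for every $m\ge1$.
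\begin{itemize}
\item $m\mid F_n(a)$ if and only if $z_a(m)\mid n$.
\item If $p\mid a^2+4$, then $z_a(p)=p$. Otherwise $z_a(p)$ divides $p-1$ or $p+1$.
\item $z_a(p^k)$ divides $p^{k-1}z_a(p)$. In particular, $P(z_a(p^k))\le\max(p,3)$.
\item For $n\ge1$, $F_n(a)$ is a monic polynomial in $a$ of degree $n-1$, and $1\le F_n(a)\le(a+1)^{n-1}$.
\end{itemize}
\end{lemma}

We write $z:=z_1$. Implied constants are absolute in Sections 2--4.

Luca and Tron conjectured that $A(x)=x/L(x)^{1+o(1)}$. The lower bound of this strength is derived in \cite{JNT}, for each fixed $a$, from a standard conjecture on smooth shifted primes. So Theorem \ref{one} should be best possible in its leading term. Its secondary terms are those of Pomerance's upper bound for Carmichael numbers \cite{P}. We have not been able to show that $a=1$ is not among the exceptions: for the Fibonacci numbers themselves, the leading coefficient remains $1/2$. Section \ref{comments} identifies what is missing.

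\section{Arithmetical Weights}

It is known that the integers dividing their own term of a Lucas sequence can be generated by adjoining one prime at a time; see Smyth \cite{Sm}. In this section we attach probabilities to such a process.

Say that $p$ is \emph{available} to $n$ if $p$ divides $2(a^2+4)F_n(a)$. For $0<\eta\le1/4$, set
\[ S_a(n,\eta):=\sum_{p\text{ available to }n}p^{\eta-1}. \]

\begin{theorem}\label{weight}
For $a\ge1$, $y\ge2$ and $0<\eta\le1/4$,
\[ \sum_{P(n)\le y}\frac{g_a(n)^\eta}{n}\,e^{-2S_a(n,\eta)}\le\prod_{p\le y}\left(1-\frac1p\right)^{-1}\ll\log y. \]
\end{theorem}

\begin{proof}
Whether $p$ is available to $n$ depends only on the exponents $v_q(n)$ of the primes $q<p$. Indeed, the primes dividing $2(a^2+4)$ are always available. Any other $p$ is available exactly when $z_a(p)\mid n$, and $z_a(p)$ divides one of the even numbers $p\pm1$, so its prime factors are smaller than $p$.

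Let $\sigma_p(n):=1-\eta$ if $p$ is available to $n$, and $\sigma_p(n):=1$ otherwise. Put
\[ w_p(n):=\left(1-p^{-\sigma_p(n)}\right)p^{-\sigma_p(n)v_p(n)}. \]
We claim that
\begin{equation}\label{mass}
\sum_{P(n)\le y}\ \prod_{p\le y}w_p(n)=1.
\end{equation}
Let $q$ be the largest prime up to $y$, and fix the exponents of the smaller primes. This fixes $\sigma_q(n)$ and every $w_p(n)$ with $p<q$. The sum of $w_q(n)$ over $v_q(n)=0,1,2,\ldots$ is then a geometric series with sum $1$. This removes $q$ from the left side of \eqref{mass}, and the claim follows by induction.

Every prime factor of $g_a(n)$ is available to $n$, and $g_a(n)\mid n$. Also $1-v\ge e^{-2v}$ for $0\le v\le2^{-3/4}$. Hence, when $P(n)\le y$,
\[ \prod_{p\le y}w_p(n)\ge\frac{g_a(n)^\eta}{n}\,e^{-2S_a(n,\eta)}\prod_{p\le y}\left(1-\frac1p\right). \]
Now use \eqref{mass} and Mertens' theorem.
\end{proof}

The following remark will be used several times. If $p_1<p_2<\cdots$ are primes congruent to $\pm1$ modulo $d$, then $i\le2(p_i+1)/d$, so that
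\begin{equation}\label{spacing}
p_i\ge\frac{id}{3}\qquad\text{and}\qquad\sum_{i\le N}p_i^{\eta-1}\le\frac{3(Nd)^\eta}{\eta d}.
\end{equation}

Next we reduce both counting problems to an estimate for $S_a$.

\begin{theorem}\label{reduction}
Let $y$ be large, $1\le a\le y$ and $0<\eta\le1/4$. Suppose that $S_a(n,\eta)\le K$ for every $n$ with $\omega(n)\le\log y$. Then, for all $x\ge1$,
\[ \frac{A_a(y)}{y}+\frac{G_a(x,y)}{x}\ll y^{-\eta}e^{2K}\log y. \]
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the set of $m$ with $P(m)\le y$ and $\omega(m)\le\log y$. By Theorem \ref{weight},
\begin{equation}\label{moment}
\sum_{m\in\mathcal M}\frac{g_a(m)^\eta}{m}\ll e^{2K}\log y.
\end{equation}
As $y$ is large, $\mathcal M$ contains every $m\le y$. Each $m$ counted by $A_a(y)$ contributes at least $y^{\eta-1}$ to \eqref{moment}, which gives the bound for $A_a(y)$.

Now let $n\le x$ with $g_a(n)\ge y$.

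\medskip

{\bf Case 1.} Some prime $p>y$ divides $g_a(n)$.

\medskip

At most two primes $p>y$ divide $a^2+4$, and they account for at most $2x/y$ values of $n$. For any other $p$, the integer $d=z_a(p)$ is coprime to $p$, so $pd\mid n$. Since $F_d(a)\le y^{2d}$, each $d$ arises from at most $2d$ primes $p>y$. Using $p>y$ when $d\le\sqrt y$, and \eqref{spacing} when $d>\sqrt y$, we see that the number of such $n$ is at most
\[ x\sum_{d\le\sqrt y}\frac2y+x\sum_{d>\sqrt y}\frac3{d^2}\sum_{i\le2d}\frac1i\ll\frac{x\log y}{\sqrt y}. \]

\medskip

{\bf Case 2.} $P(g_a(n))\le y$.

\medskip

Let $m$ be the largest divisor of $n$ with $P(m)\le y$. If $p^k\mid g_a(n)$, then both $p^k$ and $z_a(p^k)$ divide $n$ and have no prime factor above $y$, so both divide $m$. Thus $g_a(m)\ge g_a(n)\ge y$. Each $m$ accounts for at most $x/m$ values of $n$. By \eqref{moment}, the $m\in\mathcal M$ account for $O(xy^{-\eta}e^{2K}\log y)$ values. The other $m$ have $e^{\omega(m)}>y$, and account for at most
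\[ \frac xy\sum_{P(m)\le y}\frac{e^{\omega(m)}}m=\frac xy\prod_{p\le y}\left(1+\frac e{p-1}\right)\ll\frac{x(\log y)^3}{y}. \]
Since $\eta\le1/4$, all of these bounds are acceptable.
\end{proof}

\section{The proof of Theorems \ref{main} and \ref{range}}

From now on $y$ is large and $1\le a\le y$. Put
\[ \lambda:=\log_2y,\quad t:=\log_3y,\quad s:=\log_4y,\quad
\theta:=\frac1\lambda\left(t+s+\frac{s-1}{t}-\frac{3s^2}{4t^2}\right). \]
Then $\theta\to0$, $1/\theta\le\lambda$, $(\log y)^\theta\ll\lambda t$, and
\begin{equation}\label{slack}
y^\theta=E(y)\exp\left(\frac{s^2\log y}{4t^2\lambda}\right).
\end{equation}
The two lemmas below follow the calculations of Pomerance \cite{P} and Gordon--Pomerance \cite{GP}. We prove them with the uniformity that we need.

\begin{lemma}\label{divisors}
If $\omega(n)\le\log y$, then
\[ \sum_{d\mid n}d^{\theta-1}\le\frac{\log y}{\lambda^{10}}\qquad\text{and}\qquad
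\sum_{d\mid n}d^{2\theta+2/\lambda-1}\le\exp\left(O(\lambda^2t^3)\right). \]
\end{lemma}

\begin{proof}
There are more than $\log y$ primes up to $Y:=2\lambda\log y$. So, for $0<\beta\le1/4$,
\begin{equation}\label{euler}
\log\sum_{d\mid n}d^{\beta-1}\le-\sum_{p\mid n}\log\left(1-p^{\beta-1}\right)\le\sum_{p\le Y}p^{\beta-1}+O(1).
\end{equation}
We have $\log Y=\lambda+O(t)$, whence $Y^\theta\ll\lambda t$, $Y^{1/\lambda}\ll1$ and $\sum_{p\le Y}1/p\ll t$. The second assertion follows at once.

For the first, put
\[ \xi:=\theta\log Y=t+s+\frac{s-1}t-\frac{3s^2}{4t^2}+O\left(\frac{t^2}\lambda\right),\qquad I:=\int_0^\xi\frac{e^v-1}{v}\,dv. \]
The function $f(v):=(e^{\theta v}-1)/v$ is positive and increasing, and $f(\log Y)\ll t$. Partial summation with Mertens' estimate $\sum_{p\le e^v}(\log p)/p=v+O(1)$ gives
\[ \sum_{p\le Y}p^{\theta-1}=\sum_{p\le Y}\frac1p+\sum_{p\le Y}\frac{\log p}{p}f(\log p)=I+O(t). \]
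Integration by parts shows that $I=(e^\xi/\xi)(1+1/\xi+O(\xi^{-2}))$. Moreover,
\[ \log\xi=s+\frac st-\frac{s^2}{2t^2}+O\left(\frac s{t^2}\right),\qquad\frac1\xi=\frac1t+O\left(\frac s{t^2}\right). \]
Therefore
\[ \log I=\xi-\log\xi+\frac1\xi+O\left(\frac1{t^2}\right)=t-\frac{s^2}{4t^2}+O\left(\frac s{t^2}\right), \]
and so $I\le\lambda-\lambda s^2/(5t^2)$ for large $y$. Since $\lambda=e^t$, the right side of \eqref{euler} with $\beta=\theta$ is at most $\lambda-10t$, as required.
\end{proof}

\begin{lemma}\label{crude}
For every $n\ge1$ and $0<\eta\le1/4$,
\[ S_a(n,\eta)\ll\frac{(\log y)^\eta}{\eta}\sum_{d\mid n}d^{2\eta-1}. \]
\end{lemma}

\begin{proof}
The $O(\log y)$ primes dividing $2(a^2+4)$ contribute $O((\log y)^\eta/\eta)$, by \eqref{spacing} with $d=1$. Group the other available primes according to the divisor $d=z_a(p)$ of $n$. The primes in a group are congruent to $\pm1$ modulo $d$. They all divide $F_d(a)$, so there are $O(d\log y)$ of them. By \eqref{spacing}, they contribute $O((\log y)^\eta d^{2\eta-1}/\eta)$.
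\end{proof}

Take $\eta=\theta/2$. By Lemmas \ref{divisors} and \ref{crude}, Theorem \ref{reduction} applies with $K\ll(\log y)/\lambda^8$. In view of \eqref{slack},
\[ \frac{A_a(y)}y+\frac{G_a(x,y)}x\le\frac1{E(y)^{1/2}}\exp\left(-\frac{s^2\log y}{8t^2\lambda}+O\left(\frac{\log y}{\lambda^8}\right)\right)\le\frac1{E(y)^{1/2}} \]
for large $y$. This proves Theorem \ref{range}, and the case $a=1$ gives Theorem \ref{main}. \qed

\section{The proof of Theorem \ref{one}}\label{secone}

The factor $2$ in the exponent of Lemma \ref{crude} is caused by primes with a small entry point. We show that few $a$ can have many such primes.

Call $p$ \emph{deficient} for $a$ if $z_a(p)<p^{1-6\theta}$. This depends only on $a$ modulo $p$, and it implies that $p\nmid a^2+4$. Put
\[ T_1:=(\log y)^{1/(2\theta)},\qquad T_2:=\exp\left(\lambda^{7/2}\right), \]
and let $\mathcal T$ be the set of numbers $2^iT_1<T_2$ with $i=0,1,2,\ldots$. Say that $a$ is \emph{$T$-bad} if more than $T^{1-\theta}$ primes in $(T,2T]$ are deficient for $a$. The next lemma uses the idea of Gallagher's larger sieve \cite{Ga}.

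\begin{lemma}\label{sieve}
If $T\ge T_1$, then at most $T$ integers $1\le a\le y$ are $T$-bad.
\end{lemma}

\begin{proof}
For $T<p\le2T$, let $\Omega_p$ be the set of classes $a$ modulo $p$ for which $p$ is deficient. Each such class is a root of $F_d$ modulo $p$, for some $d<(2T)^{1-6\theta}$ dividing $p-1$ or $p+1$. As $F_d$ is monic of degree less than $d$,
\begin{equation}\label{classes}
\sum_{T<p\le2T}\#\Omega_p\le\sum_{d<(2T)^{1-6\theta}}d\cdot\frac{2(2T+1)}{d}\ll T^{2-6\theta}.
\end{equation}

Suppose that $N\ge1$ integers $a\le y$ are $T$-bad, and let $r(p,c)$ be the number of them in the class $c$ modulo $p$. In the following sums, $T<p\le2T$ and $c\in\Omega_p$. By definition,
\[ \sum_{p,c}r(p,c)\ge NT^{1-\theta}. \]
The difference of two distinct integers in $[1,y]$ has at most $\log y$ prime factors above $T$. Counting equal and distinct pairs separately, we get
\[ \sum_{p,c}r(p,c)^2\le NT+N^2\log y. \]
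The Cauchy--Schwarz inequality and \eqref{classes} now yield
\[ N^2T^{2-2\theta}\ll T^{2-6\theta}\left(NT+N^2\log y\right), \]
that is, $NT^{4\theta}\ll T+N\log y$. But $T^{4\theta}\ge(\log y)^2$, so $N\le T$ when $y$ is large.
\end{proof}

We take as exceptions the $a\le y$ that are $T$-bad for some $T\in\mathcal T$. By Lemma \ref{sieve}, there are at most $2T_2\le\exp(\lambda^4)$ of them.

Let $a\le y$ be any other integer, put $\eta:=\theta(1-6\theta)$, and suppose that $\omega(n)\le\log y$. As in Lemma \ref{crude}, the primes dividing $2(a^2+4)$ contribute $O((\log y)^\eta/\eta)=O(\lambda^3)$ to $S_a(n,\eta)$. Every other available prime falls under one of four cases.

\medskip

{\bf Case 1.} $p\le T_1$.

\medskip

These primes contribute at most $T_1^\eta/\eta\ll\lambda\sqrt{\log y}$.

\medskip

{\bf Case 2.} $p>T_2$.

\medskip

Here $p^{\eta-1}\le T_2^{-1/\lambda}p^{\theta+1/\lambda-1}$. By Lemma \ref{crude} and the second part of Lemma \ref{divisors}, the contribution is at most
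\[ T_2^{-1/\lambda}S_a(n,\theta+1/\lambda)\le\exp\left(-\lambda^{5/2}+O(\lambda^2t^3)\right)\le1. \]

\medskip

{\bf Case 3.} $T_1<p\le T_2$ and $p$ is deficient for $a$.

\medskip

For $T\in\mathcal T$, the interval $(T,2T]$ contributes at most $T^{1-\theta}T^{\eta-1}\le1$. The total is at most $\#\mathcal T\ll\lambda^{7/2}$.

\medskip

{\bf Case 4.} $p$ is not deficient for $a$.

\medskip

Fix the divisor $d=z_a(p)$ of $n$. Then $p\equiv\pm1\pmod d$ and $p\le d^{1/(1-6\theta)}$. If there are $N$ such primes, the first part of \eqref{spacing} gives $Nd\le3d^{1/(1-6\theta)}$. The second part then bounds their contribution by $O(d^{\theta-1}/\eta)$. Summing over $d\mid n$ with Lemma \ref{divisors}, we obtain $O((\log y)/\lambda^9)$.

\medskip

Hence Theorem \ref{reduction} applies with $K\ll(\log y)/\lambda^9$. Since $\theta-\eta=6\theta^2\ll t^2/\lambda^2$, we conclude from \eqref{slack} that
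\[ \frac{A_a(y)}y+\frac{G_a(x,y)}x\le\frac1{E(y)}\exp\left(-\frac{s^2\log y}{4t^2\lambda}+O\left(\frac{t^2\log y}{\lambda^2}\right)\right)\le\frac1{E(y)} \]
for large $y$. \qed

\section{Comments}\label{comments}

The argument also bounds moments. For $k\ge1$ and $n\le y$, we have $g_a(n)^k\le y^{k+1-\eta}g_a(n)^\eta/n$. So \eqref{moment} gives
\[ \sum_{n\le y}g_a(n)^k\le\frac{y^{k+1}}{E(y)^{1/2}}\qquad(y\text{ large},\ a\le y), \]
and the exponent $1/2$ can be replaced by $1$ outside the exceptional set of Theorem \ref{one}. The latter bound has the size, secondary term included, that is conjectured in \cite{JNT} for a fixed sequence.

We end with the case $a=1$. Any improvement of the coefficient $1/2$ has a consequence for individual primes, as the construction of Erd\H os \cite{Er} used in \cite{ALPS} and \cite{JNT} shows.

\begin{proposition}\label{necessary}
Suppose that $A(x)\le x/L(x)^{c+o(1)}$ for some $c>0$, and put $T:=\exp(u^2)$. Then, as $u\to\infty$,
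\[ \#\{p\le T:P(z(p))\le T^{1/u}\}\le Tu^{-(c+o(1))u}. \]
\end{proposition}

\begin{proof}
Call this set of primes $\mathcal P$. Let $M$ be the least common multiple of the integers $m\le T+1$ with $P(m)\le e^u$. Put $k:=\lceil u^2e^u\rceil$ and $x:=MT^k$. Then $\log M\ll k$, $\log k\ll u$ and $\log L(x)\sim ku\log u$.

Let $n$ be $M$ times a product of $k$ primes of $\mathcal P$, not necessarily distinct. Every $p\mid n$ has $z(p)\mid M$. If $p^j\mid n$, then $z(p^j)$ divides $p^{j-1}z(p)$, which divides $n$ because $z(p)$ is either equal or coprime to $p$. Thus $n\mid F_n$. It follows that
\[ (\#\mathcal P/k)^k\le A(x)\le MT^k/L(x)^{c+o(1)}, \]
and it remains to take $k$-th roots.
\end{proof}

The value $c=1/2$ corresponds to what Pomerance and Shparlinski \cite{PS} obtain for primes modulo which $2$ has smooth order. The difficulty lies with the primes whose entry point is near $\sqrt p$. Pollack \cite{Po} remarks that, even under the Generalised Riemann Hypothesis, the number of $p\le T$ modulo which $2$ has order at most $\sqrt T$ is not known to be $O(T/(\log T)^2)$.

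In the other direction, Hooley's method \cite{Ho} shows that any power saving just beyond $\sqrt p$ would be enough. This uses the Riemann Hypothesis for Dedekind zeta functions (ERH). Proofs of ERH have recently been announced (see \cite{ERH}), but we state it as an assumption.

\begin{proposition}\label{sufficient}
Assume ERH, and suppose that for some $0<\delta<1/2$,
\begin{equation}\label{open}
\#\{p\le T:z(p)\le p^{1/2+\delta}\}\ll T^{1-\delta}.
\end{equation}
Then $A(x)\le x/E(x)$ for all large $x$.
\end{proposition}

\begin{proof}
By Section \ref{secone}, it suffices to show that $a=1$ is not $T$-bad when $y$ is large and $T\ge T_1$. Let $\gamma:=-(3+\sqrt5)/2$ be the ratio of the roots of $X^2-X-1$. For $p>5$, the order of $\gamma$ in $\overline{\mathbb F}_p$ is $z(p)$, and $p-\left(\frac p5\right)=jz(p)$ for some integer $j$.

Every solution $\rho\in\overline{\mathbb F}_p$ of $\rho^j=\gamma$ has $\rho^p=\rho^{\pm1}$, so $\rho+\rho^{-1}\in\mathbb F_p$. Define $D_j\in\mathbb Z[X]$ by $D_j(X+X^{-1})=X^j+X^{-j}$. Then $D_j+3$ has $j$ distinct roots in $\mathbb F_p$, so $p$ splits completely in its splitting field $K_j$.

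The field $K_j$ has index at most $2$ in $\mathbb Q(\sqrt5,e^{2\pi i/j},\gamma^{1/j})$. It is therefore unramified outside $5j$, and of degree $\gg j\varphi(j)$ by Kummer theory. By the effective Chebotarev theorem under ERH \cite[\S2.4]{Se}, the number of $p\le2T$ with a given $j\le T$ is
\[ \ll\frac{T}{j\varphi(j)}+\sqrt T\log T. \]
A deficient prime in $(T,2T]$ with $z(p)>p^{1/2+\delta}$ has $T^{6\theta}\ll j\ll T^{1/2-\delta}$. Summing over these $j$ and using \eqref{open}, we find $O(T^{1-6\theta}+T^{1-\delta}\log T)$ deficient primes in $(T,2T]$. This is less than $T^{1-\theta}$ for large $y$, because $\theta\to0$ and $T^\theta\ge\sqrt{\log y}$.
\end{proof}

We do not know how to prove \eqref{open}.

\begin{thebibliography}{99}

\bibitem{ALPS} J. J. Alba Gonz\'alez, F. Luca, C. Pomerance and I. E. Shparlinski, \emph{On numbers $n$ dividing the $n$th term of a linear recurrence}, Proc. Edinb. Math. Soc. \textbf{55} (2012), 271--289.

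\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint (2026), arXiv:2612.21460.

\bibitem{Er} P. Erd\H os, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function}, Quart. J. Math. \textbf{6} (1935), 205--213.

\bibitem{Ga} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{GP} D. M. Gordon and C. Pomerance, \emph{The distribution of Lucas and elliptic pseudoprimes}, Math. Comp. \textbf{57} (1991), 825--838.

\bibitem{Ho} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. \textbf{225} (1967), 209--220.

\bibitem{JNT} A. Jha, A. Nath and E. Tron, \emph{The moments of split greatest common divisors}, arXiv:2408.05820.

\bibitem{LT} F. Luca and E. Tron, \emph{The distribution of self-Fibonacci divisors}, in: Advances in the Theory of Numbers, Fields Inst. Commun. \textbf{77} (2015), 149--158.

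\bibitem{Ma} D. Mastrostefano, \emph{An upper bound for the moments of a g.c.d. related to Lucas sequences}, arXiv:1805.02225.

\bibitem{Po} P. Pollack, \emph{Small values of Carmichael's $\lambda$-function}, preprint (2026), arXiv:2606.19132.

\bibitem{P} C. Pomerance, \emph{On the distribution of pseudoprimes}, Math. Comp. \textbf{37} (1981), 587--593.

\bibitem{PS} C. Pomerance and I. E. Shparlinski, \emph{Smooth orders and cryptographic applications}, in: Algorithmic Number Theory, Lecture Notes in Comput. Sci. \textbf{2369} (2002), 338--348.

\bibitem{Sa} C. Sanna, \emph{On numbers $n$ dividing the $n$th term of a Lucas sequence}, Int. J. Number Theory \textbf{13} (2017), 725--734.

\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{Sm} C. Smyth, \emph{The terms in Lucas sequences divisible by their indices}, J. Integer Seq. \textbf{13} (2010), Article 10.2.4.

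\end{thebibliography}

\end{document}
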